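# A global isotropic embedding theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The isotropic embedding theorem of Weinstein and Meinrenken identifies a small neighbourhood of an isotropic submanifold $N\subset M$ with a star-shaped open subset of a canonical model. We show that, when $M$ is connected, the neighbourhood can be taken to be all of $M$ except a closed set of codimension at least one. No compactness or rationality is assumed, and the codimension is optimal in general. If $N$ is compact and $\dim M\ge4$, smooth disc bundles over $N$ already capture all but an arbitrarily small part of the volume.

## 1. Introduction

Throughout, $(M,\omega)$ is a connected symplectic manifold of dimension $2n\ge2$, without boundary. Its volume $\int_M\omega^n/n!$ may be infinite. The submanifold $N\subset M$ is nonempty, isotropic, and closed as a subset.

Let $F=TN^\omega/TN$. Meinrenken [M] constructs the *weighted normal bundle* $\nu=\nu_{\mathcal W}(M,N)\to N$. It carries an action $\kappa_t$ of $(\mathbb R,\cdot)$, an Euler field $\mathcal E$, and a canonical symplectic form $\omega_{[2]}$ with $\kappa_t^*\omega_{[2]}=t^2\omega_{[2]}$. A non-canonical *splitting* identifies $\nu$ with $F\oplus T^*N$, where $\kappa_t$ acts by $(t,t^2)$. If $N$ is Lagrangian, then $\nu=T^*N$.

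An open set $O$ with $N\subset O\subset\nu$ is *star-shaped* if $\kappa_t(O)\subset O$ for $0\le t\le 1$. A *tubular embedding* is an open embedding $\varphi\colon O\to M$ of such a set that preserves the weighting and has weighted linear approximation $\nu_{\mathcal W}(\varphi)=\mathrm{id}$. It is *symplectic* if $\varphi^*\omega=\omega_{[2]}$.

**Isotropic embedding theorem** ([M, §5.5], refining Weinstein [W]). *A symplectic tubular embedding exists.*

### Previous results

This theorem says nothing about the size of the image. The extensions to general weightings by Loizides–Meinrenken [LM] and to stratified subspaces by Karshon–Tukachinsky–Zimhony [KTZ] are also local.

For Lagrangians, Yamamoto [Y] gives a lower bound for the radius of a Weinstein neighbourhood, and Zehmisch [Z] gives an upper bound when $M=\mathbb R^{2n}$. Borman–McLean [BM, §1.4.5] show that a ball whose real part lies on the Lagrangian is, after slight shrinking, contained in a Weinstein neighbourhood.

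The strongest general global results that I know concern the case where $N$ is a point.

* A closed symplectic manifold with rational $[\omega]$ is covered, up to a null set, by one ellipsoid. This is due to Opshtein, building on Donaldson and Biran; see [O, §§1, 2.1].
* A compact connected symplectic 4-manifold, possibly with smooth boundary, is filled up to arbitrarily small volume by rescalings of one ellipsoid (Edtmair [E, Theorem B]).
* If $M$ has finite volume, the fraction that can be filled by a rescaling of the ellipsoid $E(a,1,\dots,1)$ tends to $1$ as $a\to\infty$ (Schlenk [S, §1.3.2, Theorem 3]).

### New results

Call a subset of $M$ *thin* if it is closed and lies in a locally finite union of compact smooth hypersurfaces with boundary. A thin set is nowhere dense, has volume zero, and has locally finite Hausdorff measure $\mathcal H^{2n-1}$.

**Theorem A.** *There is a symplectic tubular embedding $\varphi\colon O\to M$ such that $M\setminus\varphi(O)$ is thin. Moreover:*

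1. *Given a symplectic tubular embedding $\varphi_0\colon O_0\to M$ and a compact set $K\subset O_0$, one can arrange that $\varphi=\varphi_0$ near $N\cup K$.*
2. *If $M$ is compact, one can also arrange that $O$ has compact closure in $\nu$.*

The set $M\setminus\varphi(O)$ is a symplectic counterpart of the Riemannian cut locus. Its dimension cannot be lowered in general (Proposition 5.1).

In particular, every properly embedded Lagrangian has a fibrewise star-shaped Weinstein neighbourhood that is dense and of full measure. For $N$ a point, every connected symplectic manifold has a single star-shaped Darboux chart of full measure. We do not claim that this chart is an ellipsoid, which is impossible in this generality (Remark 5.2).

If a small loss of volume is allowed, the neighbourhood can be a smooth disc bundle. Let $k=\dim N$ and
$$N_0=\{p=0,\ q_{k+1}=\dots=q_n=0\}\subset\mathbb R^{2n}.$$
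A *relative ball* is the image of a closed round ball centred at $0$ under a symplectic embedding $\beta$, defined on a slightly larger open ball $B'$, with $\beta^{-1}(N)=N_0\cap B'$.

**Theorem B.** *Suppose $n\ge2$ and $k\ge1$, and let $v<\operatorname{vol}M$.*

1. *There are finitely many disjoint relative balls of total volume greater than $v$.*
2. *If $N$ is compact, there are a splitting of $\nu$ and a fibre metric whose closed unit disc bundle has volume greater than $v$ and lies in the domain of a symplectic tubular embedding.*
3. *If $N$ is a compact Lagrangian and $g$ is any Riemannian metric on $N$, this disc bundle can be taken to be $\{(q,p):|p|_g\le r(q)\}$ for a smooth function $r>0$.*

Relative packings have been studied for particular Lagrangians, for example in [BC, R]. Part 2 extends Schlenk's almost-filling result from points to isotropic submanifolds, and our proof uses his theorem. The radius in part 3 cannot in general be constant, by [Z]. The hypothesis $n\ge2$ is necessary: consider a circle dividing a sphere into unequal areas.

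Theorem A follows from an extension theorem for Liouville fields, that is, vector fields with $\mathcal L_X\omega=\omega$. Write $\Phi^X_t$ for the flow, with $\frac{d}{dt}\Phi_t^X=X\circ\Phi_t^X$. Call $X$ *backward complete* if $\Phi^X_{-t}$ is defined on its whole domain for all $t\ge0$.

**Theorem C.** *Let $W\subset M$ be a nonempty codimension-zero submanifold with boundary, closed as a subset. Let $X_0$ be a backward complete Liouville field on an open set $D_0\supset W$, pointing strictly outward along $\partial W$. Fix $\tau>0$ and put $W_\tau=\Phi^{X_0}_{-\tau}(\operatorname{int}W)$.*

*Then there are an open set $U\supset W_\tau$ with thin complement and a backward complete Liouville field $X$ on $U$ such that $X=X_0$ on $W_\tau$ and every backward trajectory of $X$ enters $W_\tau$. If $M$ is compact, the entry times are bounded.*

To prove this, we cut $M\setminus W$ into star-shaped cells and connect them along a tree. Each connection opens a hole in a wall and removes the source of one cell. It is an explicit version, in a slit domain, of attaching a Weinstein 1-handle and cancelling it against a 0-handle; compare [CE]. The slit lets us do this without losing volume. Joining pieces by tunnels is also an idea in [S, E].

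## 2. Three lemmas

Our convention for Hamiltonian fields is $\iota_{X_H}\omega=dH$. The first lemma is the standard extension by a Liouville flow, used for instance in [O].

**Lemma 2.1.** *Let $\varphi_1\colon O_1\to M$ be a symplectic tubular embedding. Let $X$ be a backward complete Liouville field on an open set $U\supset\varphi_1(O_1)$. Suppose that $\varphi_1^*X=\mathcal E/2$ and that every backward trajectory enters $\varphi_1(O_1)$. Then $\varphi_1$ extends to a symplectic tubular embedding $\varphi$ with image $U$ and $\varphi^*X=\mathcal E/2$.*

*Proof.* For $z\in U$ and large $t$, put
$$\Theta(z)=\kappa_{e^{t/2}}\,\varphi_1^{-1}\,\Phi^X_{-t}(z).\tag{1}$$
This is independent of $t$, because $\varphi_1$ intertwines the backward flows. One value of $t$ works on a neighbourhood of any two given points, so $\Theta$ is smooth and injective. It is symplectic because the conformal factors $e^t$ and $e^{-t}$ cancel. Since $\Theta\circ\Phi^X_{-s}=\kappa_{e^{-s/2}}\circ\Theta$, its image is star-shaped. Take $\varphi=\Theta^{-1}$. ∎

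**Lemma 2.2.** *Let $S$ be a hypersurface and $p\in S$. Let $Y_0,Y_1$ be Liouville fields near $p$, transverse to $S$ and pointing to the same side. There is a symplectomorphism $\psi$, supported in an arbitrarily small neighbourhood of $p$, that preserves $p$, $S$ and each side of $S$, and satisfies $\psi_*Y_0=Y_1$ near $p$.*

*Proof.* Put $Y_t=(1-t)Y_0+tY_1$ and $\lambda_t=\iota_{Y_t}\omega$. Near $p$, write $\lambda_1-\lambda_0=dG$ with $G(p)=0$. By transversality we can solve
$$Y_t(H_t)-H_t=G,\qquad H_t|_S=0$$
near $p$, smoothly in $t\in[0,1]$. The differential $dH_t(p)$ vanishes on $T_pS$ and on $Y_t(p)$, so it is zero. Also
$$\mathcal L_{X_{H_t}}\lambda_t+\dot\lambda_t=d\big(H_t-Y_t(H_t)+G\big)=0 .$$
Multiply $H_t$ by a cutoff equal to $1$ near $p$. The product vanishes on $S$, so its Hamiltonian flow $\psi_t$ preserves $S$ and its sides. The flow fixes $p$, and $\psi_t^*\lambda_t=\lambda_0$ near $p$. Take $\psi=\psi_1$. ∎

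**Lemma 2.3.** *If $Z\subset M$ is closed and $\mathcal H^{2n-1}(Z)=0$, then every path with endpoints outside $Z$ is homotopic, relative to its endpoints, to a path missing $Z$.*

*Proof.* The set $Z$ is nowhere dense. By subdividing, it suffices to treat a straight segment in a coordinate ball with endpoints outside $Z$. The projection of $Z$ along this segment is null in $\mathbb R^{2n-1}$. Hence arbitrarily small translates of the segment miss $Z$. Join such a translate to the original endpoints by short segments. ∎

## 3. Cutting $M$ into cells

In §§3–4 we work in the setting of Theorem C. We may assume $W\ne M$.

**Proposition 3.1.** *There is a locally finite family of disjoint open sets, called cells, with the following properties. Each cell $C$ has a backward complete Liouville field $X_C$ on an open set $D_C\supset\overline C$.*

1. *One cell, the root, is $C_0=\operatorname{int}W$, with field $X_0$ on $D_0$. For every other cell, $\overline C$ is compact, $D_C$ is a Darboux ball, and $X_C=\frac12(z-c)$ for some $c\in C$.*
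2. *Near each $p\in\partial C$ we have $C=\{f_1<0,\dots,f_m<0\}$, for smooth functions with $f_a(p)=0$ and $X_C(f_a)(p)>0$.*
3. *The complement $Z_0$ of the union of the cells is thin.*
4. *Call $p$ a wall point between distinct cells $C,C'$ if, near $p$, the set $Z_0$ is a smooth hypersurface with sides in $C$ and $C'$, and each of $X_C,X_{C'}$ points transversally out of its cell. The graph that joins two cells when they have a wall point between them is connected.*

Property 2 implies
$$\Phi^{X_C}_{-t}(\overline C)\subset C\qquad(t>0).\tag{2}$$
Indeed, a boundary point moves immediately into $C$ in backward time and out of $\overline C$ in forward time. So a backward trajectory starting in $C$ cannot have a first point on $\partial C$.

*Proof.* **Chambers.** Choose a locally finite family of relatively compact Darboux balls $D_i$, $i\ge1$, of radii $3\epsilon_i$, whose concentric open balls of radii $\epsilon_i$ cover $M$. Write $W=\{h_0\le0\}$, with $0$ a regular value of $h_0$.

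For $i\ge1$, let $h_i$ be a smooth function equal to $|z|^2-r_i^2$ on the ball of radius $2\epsilon_i$ in $D_i$ and positive elsewhere. By Sard's theorem, we can choose the $r_i\in(\epsilon_i,2\epsilon_i)$ successively so that, at each point, the differentials of those $h_j$ that vanish there are linearly independent.

A *chamber* is a nonempty set of the form
$$V=\{h_i<0\text{ for }i\in I,\quad h_j>0\text{ for }j\notin I\},$$
where $I$ is a finite nonempty set of positive indices. The chambers are open, disjoint and locally finite. They cover $M\setminus W$ apart from the spheres $\{h_i=0\}$.

**Centres.** Fix a chamber $V$ and one $i\in I$, and use the coordinates of $D_i$. There $V=\{f_1<0,\dots,f_m<0\}$, where each $f_a$ is some $\pm h_j$. The closure $\overline V$ is compact in $D_i$.

By linear independence and a partition of unity, there is a vector field $\eta$ near $\overline V$ with $df_a(\eta)\le-3$ on $\overline V\cap\{f_a=0\}$ for each $a$. Taylor's formula gives, for all small $\delta>0$,
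$$f_a(z+\delta\eta(z))\le-\delta\qquad(z\in\overline V,\ 1\le a\le m).$$
Hence there is a finite set $\Lambda\subset\bigcap_a\{f_a\le-\delta\}$ such that every point of $\overline V$ is within $A\delta$ of $\Lambda$, with $A$ independent of $\delta$. We call its elements *centres*.

Suppose $p\in\overline V$, $f_a(p)=0$, and $c$ is a centre nearest to $p$. Then $-\delta\ge f_a(c)=df_a|_p(c-p)+O(\delta^2)$. Fix $\delta$ so small that this always implies
$$df_a|_p(p-c)>0.\tag{3}$$

**Cells.** For $c\in\Lambda$, define
$$C=\{z\in V:\ |z-c|<|z-c'|\text{ for all }c'\in\Lambda\setminus\{c\}\},$$
with $D_C=D_i$ and $X_C=\frac12(z-c)$. On the zero set of $|z-c|^2-|z-c'|^2$, the derivative of this function along $X_C$ is $\frac12|c-c'|^2>0$. Together with (3), this proves property 2. The set $Z_0$ lies in the union of $\partial W$, the spheres, and finitely many compact pieces of hyperplanes for each chamber. This proves property 3.

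**Connectivity.** Call $p\in Z_0$ *regular* if either

* $p$ lies in a chamber and has exactly two nearest centres there, or
* exactly one $h_j$ vanishes at $p$, and $p$ has a unique nearest centre in each chamber adjacent to it.

Regular points are wall points, and they form an open subset of $Z_0$. At any other point of $Z_0$, one of the following occurs.

* Two of the $h_j$ vanish.
* The point has three nearest centres in one chamber. These lie on a sphere, so they are not collinear.
* One $h_j$ vanishes, and the point has two nearest centres $c,c'$ in an adjacent chamber. Their bisector is then transverse to $\{h_j=0\}$ at the point. Otherwise $c,c'$ would lie on opposite sides of the tangent hyperplane, contradicting (3).

Thus the non-regular points form a closed set $B$ contained in countably many submanifolds of codimension two. By Lemma 2.3, $M\setminus B$ is connected. For each component of the graph, take the union of its cells and the regular points between them. These unions are open and partition $M\setminus B$, so there is only one. ∎

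## 4. Proof of Theorem C

### Step 1. A tree of cells

Choose a spanning tree of the graph, rooted at $C_0$. For each cell $C\neq C_0$, let $C^-$ be its parent, and choose a wall point $p_C$ between them.

By (2), the segment from the centre $c$ of $C$ to $p_C$ lies in $C\cup\{p_C\}$. These segments are compact, disjoint and locally finite. They miss $\overline{W_\tau}$, because points of $W$ sufficiently close to a given point of $\partial W$ leave $W$ in forward time less than $\tau$. Choose disjoint, locally finite open neighbourhoods $V_C$ of the segments, all disjoint from $W_\tau$.

### Step 2. Normalizing the walls

Write $z=(x,y,w)\in\mathbb R\times\mathbb R\times\mathbb R^{2n-2}$, with $\omega=dx\wedge dy+\omega_{\rm st}$, and let $e=(1,0,0)$. The vector $c-p_C$ is transverse to the wall. After an affine symplectic change of the chart on $D_C$, we may therefore assume that $p_C=0$, that $c=e$, and that the wall is tangent to $\{x=0\}$ at $0$.

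Near $0$ we have $C=\{h>0\}$ and $C^-=\{h<0\}$, with $h=x+O(|z|^2)$. Replace $h$ by $h+\chi(z/\epsilon)(x-h)$, where $\chi$ is a compactly supported cutoff equal to $1$ near $0$. Change the two cells and $Z_0$ accordingly.

This change is $O(\epsilon)$ in $C^1$. For small $\epsilon$ it takes place in $V_C$ and preserves properties 2 and 3 of Proposition 3.1, hence also (2). The wall is now $\{x=0\}$ near $0$. For small $\epsilon$, any points added to the root flow backward into $\operatorname{int}W$ within time $1$.

Next apply Lemma 2.2 at $p_C$ to the fields $X_{C^-}$ and $\frac12(z+e)$. It gives a symplectomorphism $\psi_C$, supported in $V_C\cap D_{C^-}$, that preserves every cell. For each cell, push its field forward by the product of the maps $\psi$ belonging to its children. If it is not the root, transport its chart by the same map. The supports are disjoint and locally finite, so the product is well defined, and the chart of $C$ does not change on $V_C$.

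Now (2) still holds, $Z_0$ is thin, and we have the following.

* The root field equals $X_0$ on $W_\tau$. Its backward trajectories in $C_0$ enter $W_\tau$ within time $\tau+1$.
* In the chart of a non-root cell $C$, we have $X_C=\frac12(z-e)$. Near $0$,
$$C=\{x>0\},\qquad C^-=\{x<0\},\qquad X_{C^-}=\tfrac12(z+e).$$

### Step 3. Opening a gate

Fix $C\ne C_0$, work in its chart, and put $\mu=\max(|y|,|w|)$. Choose $0<\delta<1/4$ so small that the box
$$T_C=\{-2\delta\le x\le1+2\delta,\ \mu\le2\delta\}$$
lies in $V_C\cap D_C$, its part with $x>0$ lies in $C$, and the description near $0$ holds around its part with $x\le0$. Define
$$\begin{aligned}
\Sigma_C&=\{-\delta\le x\le1+\delta,\ \mu\le\delta\},\\
\Gamma_C&=\{x=0,\ \mu<\delta/2\},\\
J_C&=\{-2\delta\le x<0,\ \mu\le2\delta(1+x)\}.
\end{aligned}$$
The set $\Gamma_C$ will be the gate, and the fields will change only in $\Sigma_C$. Note that $\Sigma_C\cap\{x<0\}\subset\operatorname{int}J_C$.

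The set $J_C$ is closed in $C^-$. Along the flow of $\frac12(z+e)$, the quantities $1+x$, $y$ and $w$ all scale by $e^{t/2}$. So a forward trajectory of $X_{C^-}$ starting in $J_C$ stays in $J_C$ until it leaves $C^-$. Consequently, for every cell $C$, including the root,
$$C^\circ:=C\setminus\bigcup_{C'\text{ a child of }C}J_{C'}\quad\text{is open and backward invariant under }X_C.\tag{4}$$

Choose a smooth even function $b\colon\mathbb R\to[0,1]$, nonincreasing on $[0,\infty)$, with $b=1$ on $[0,\frac12]$ and $b=0$ on $[1,\infty)$. Put
$$G_1=y\,b(y/\delta)\,b(|w|/\delta),\qquad G_2=y\,b(4y/\delta)\,b(4|w|/\delta),$$
$$a(x)=b(x/\delta),\qquad u(x)=\begin{cases}a(x),&x\le0,\\1,&0\le x\le1,\\a(x-1),&x\ge1.\end{cases}$$
These functions are smooth, and
$$yG_1\ge yG_2\ge0,\qquad \partial_yG_1\le1.\tag{5}$$

Let $\sigma=1$ on $C$ and $\sigma=-1$ on $T_C\cap C^-$. Define
$$H=\tfrac12\big(\sigma\,(aG_1-y)+uG_2\big),\qquad Y_C=\tfrac12z+X_H.\tag{6}$$
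Near each point of $\Gamma_C$ we have $aG_1-y=0$. Therefore $Y_C$ extends smoothly across $\Gamma_C$, and it is a Liouville field. Outside $\Sigma_C$ we have $H=-\sigma y/2$ and so $Y_C=\frac12(z-\sigma e)$. This is $X_C$ on $C$ and $X_{C^-}$ on $T_C\cap C^-$.

Let $U$ be the union of all cells and all gates. It is open, and its complement lies in $Z_0$, so the complement is thin. Define $X=Y_C$ on each $T_C\cap U$, and let $X$ be the field of the relevant cell elsewhere. Then $X$ is a smooth Liouville field on $U$, equal to $X_0$ on $W_\tau$.

### Step 4. Three estimates

Put $R_{C_0}=C_0^\circ$, and $R_C=C^\circ\cup\Gamma_C\cup J_C$ for $C\ne C_0$. These sets partition $U$.

Fix $C\ne C_0$. The set $R_C$ has compact closure in the chart $D_C$. On $R_C$ the field $X$ is given by (6) and is bounded. Its components satisfy
$$X(x)=\tfrac x2+\partial_yH,\qquad X(y)=\tfrac y2-\partial_xH.$$

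**(a) Along a backward trajectory in $R_C$, $\mu$ decays at least as fast as $e^{-t/2}$.**

Since $H$ depends on $w$ only through $|w|$, we have $X(|w|^2)=|w|^2$. On $C$,
$$2y\,\partial_xH=a'\,yG_1+u'\,yG_2\le0,$$
because this expression is supported in $\Sigma_C$, and on $C\cap\Sigma_C$ we have $x>0$, so $a',u'\le0$. On $J_C$,
$$2y\,\partial_xH=-a'\,y(G_1-G_2)\le0$$
by (5). On $\Gamma_C$ we have $\partial_xH=0$. Hence $X(y^2)\ge y^2$, which proves (a).

**(b) On $R_C\cap\{\mu<\delta/8\}$, the function $X(x)$ has a positive lower bound.**

A point of $C$ with $\mu<\delta/8$ has $x>0$. Otherwise its segment to $e$, which lies in $C$ by (2), would meet $T_C\cap\{x=0\}\subset Z_0$. On the set in question $G_1=G_2=y$, so
$$2X(x)=\begin{cases}x+1,&-2\delta\le x\le0,\\ x+a(x),&0\le x\le1,\\ x-1+u(x),&x\ge1.\end{cases}$$
This function is continuous and strictly positive, which proves (b).

**(c) Near a point of $\Sigma_C\cap\{x=0\}$ outside $\Gamma_C$, we have $X(|x|)\le|x|/2$ wherever $x\neq0$.**

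There $G_2=0$ and $\sigma=\operatorname{sign}x$. By (5),
$$X(|x|)=\tfrac12|x|+\tfrac12(a\,\partial_yG_1-1)\le\tfrac12|x|.$$

### Step 5. Every backward trajectory reaches the root

**Claim.** *For $C\ne C_0$, every backward trajectory of $X$ starting in $R_C$ enters $R_{C^-}$, within a time bounded in terms of $C$.*

Let $\gamma(t)=\Phi^X_{-t}(z)$ with $z\in R_C$. Let $\theta\ge0$ be the supremum of the $t$ for which $\gamma$ is defined and lies in $R_C$ on $[0,t]$. By (a), $\mu<\delta/8$ after a bounded time. By (b), $x$ then decreases at a definite rate. Since $R_C$ is bounded, $\theta$ is bounded in terms of $C$.

Since $X$ is bounded on $R_C$, the trajectory has a limit $q\in\overline{R_C}$ at time $\theta$. (If $\theta=0$, take $q=z$.) The point $q$ is not interior to $R_C$, since otherwise $\gamma$ would continue in $R_C$.

Suppose $q\in\Sigma_C$. Points of $\Gamma_C$, and points of $\Sigma_C$ with $x\ne0$, are interior to $R_C$. Hence $x(q)=0$, $\mu(q)\ge\delta/2$, and $\theta>0$. By (a), $\mu(\gamma(t))\ge\delta/2$ for all $t<\theta$. So $\gamma$ avoids $\Gamma_C$, and $x(\gamma(t))\neq0$ for $t$ just below $\theta$. By (c),
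$$\tfrac{d}{dt}|x(\gamma(t))|\ge-\tfrac12|x(\gamma(t))|$$
for these $t$. This contradicts $x(q)=0$.

Therefore $q\notin\Sigma_C$. Near time $\theta$, the curve $\gamma$ is then either a trajectory of $X_C$ in $C^\circ$ or a trajectory of $X_{C^-}$ in $J_C$. In the first case, (4) puts $q$ in the open set $C^\circ\subset R_C$, which we have excluded.

In the second case, (2) gives $q\in C^-$, so $q\in J_C$. The trajectory continues in $C^-$, and by the definition of $\theta$ it leaves $J_C$ at times arbitrarily close to $\theta$. The neighbourhood $V_C$ meets no other set $J_{C'}$, so the trajectory enters $(C^-)^\circ\subset R_{C^-}$. This proves the claim.

Each cell is a finite distance from the root in the tree. So every backward trajectory reaches $C_0^\circ$ in finite time. There $X$ is the root field. By (4) and Step 2, the trajectory stays in $C_0^\circ$ for all remaining time and enters $W_\tau$. If $M$ is compact, there are finitely many cells, so the entry times are bounded. This proves Theorem C. ∎

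## 5. Proof and sharpness of Theorem A

Let $\varphi_0\colon O_0\to M$ be a symplectic tubular embedding, which exists by [M]. Let $K\subset O_0$ be compact.

Choose a neighbourhood of $N$ that is closed in $M$ and contained in $\varphi_0(O_0)$. Choose a splitting of $\nu$ and a fibre metric making the two summands orthogonal. Rescale the metric by a function on $N$ so that $\varphi_0$ maps the closed unit disc bundle into the chosen neighbourhood. The image of this disc bundle is then closed in $M$.

Let $S$ be the unit sphere bundle. The map $(s,t)\mapsto\kappa_t(s)$ identifies $S\times(0,\infty)$ with $\nu\setminus N$. Choose a smooth function $f\colon S\to[1,\infty)$, equal to $1$ outside a compact set, such that $\kappa_{f(s)}(s)\in O_0$ for all $s$, and $t<f(s)$ whenever $\kappa_t(s)\in K$. Suitable constants satisfy these conditions locally. The conditions are convex, so a partition of unity gives $f$.

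Put $\widehat W=N\cup\{t\le f(s)\}$ and $W=\varphi_0(\widehat W)$. The set $\widehat W$ is the union of the unit disc bundle and a compact set, so $W$ is closed in $M$. The Liouville field $X_0=(\varphi_0)_*\mathcal E/2$ is backward complete on $\varphi_0(O_0)$ and points strictly outward along $\partial W$.

For small $\tau>0$, the star-shaped open set $O_1=\kappa_{e^{-\tau/2}}(\operatorname{int}\widehat W)$ contains $N\cup K$, and $\varphi_0(O_1)=W_\tau$. Theorem C and Lemma 2.1 extend $\varphi_0|_{O_1}$ to a symplectic tubular embedding whose image has thin complement.

If $M$ is compact, then $\widehat W$ is compact and one value of $t$ works in (1) for all $z$. Hence $O\subset\kappa_{e^{t/2}}(\widehat W)$ has compact closure. This proves Theorem A. ∎

**Proposition 5.1.** *Suppose that $N$ is disconnected, or that $\pi_1(N)\to\pi_1(M)$ is not surjective. Then $\mathcal H^{2n-1}(M\setminus\varphi(O))>0$ for every tubular embedding $\varphi$.*

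*Proof.* Otherwise Lemma 2.3 shows that $\varphi(O)$ is connected and that $\pi_1(\varphi(O))\to\pi_1(M)$ is surjective. But $O$ deformation retracts onto $N$. ∎

This applies, for example, to a point or a linear isotropic subtorus of $T^{2n}$. So codimension one is optimal for every pair $0\le k\le n$.

**Remark 5.2.** One cannot in general require $O$ to be the interior of a compact domain with smooth boundary transverse to $\mathcal E$. Edtmair [E, Theorem C] constructs a bounded star-shaped domain in $\mathbb R^4$ with the following property: for each smooth compact domain, the fraction of volume that its rescalings can fill is bounded away from $1$. Take $M$ to be the interior of his domain and $N$ a point.

## 6. Proof of Theorem B

### 6.1. Filling a fixed fraction

**Lemma 6.1.** *For $n\ge2$ there is $c_n>0$ with the following property. If $M$ has finite volume and $k\ge1$, there are finitely many disjoint relative balls of total volume at least $c_n\operatorname{vol}M$.*

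*Proof.* We may replace $N$ by its image under any symplectomorphism of $M$.

**A large product region.** Since $N$ has codimension at least two, $M\setminus N$ is connected. By Schlenk's theorem, quoted in §1, it contains an embedded ellipsoid $\{\sum\pi|z_j|^2/a_j\le1\}$ with $a_2=\dots=a_n$ and volume at least $\frac12\operatorname{vol}M$. The subset $\{0<\pi|z_j|^2<a_j/n\text{ for all }j\}$ has a fraction $n!/n^n$ of this volume. In rescaled action-angle coordinates $(q,p)$, this subset is
$$P=\mathbb T\times(-5,5)^n,\qquad \mathbb T=\mathbb R/\ell_1\mathbb Z\times(\mathbb R/\ell\mathbb Z)^{n-1},$$
for some $\ell_1,\ell>0$. Put
$$\begin{aligned}
A&=\mathbb T\times\{1\le|p_1|\le4,\ |p_j|\le1\text{ for }j\ge2\},\\
\Delta&=\{q=0,\ |p_1|\le4,\ |p_j|\le1\text{ for }j\ge2\},
\end{aligned}$$
and let $o=(0,0)$.

**Positioning $N$.** We move $N$ by Hamiltonian diffeomorphisms supported outside $A$, so that it remains disjoint from $A$.

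The set $P\setminus A$ is connected, hence so is $M\setminus A$. Compactly supported Hamiltonian diffeomorphisms of a connected manifold act transitively on germs of Darboux charts. So we can arrange that $N=N_0$ near $o$.

Let $\Pi=\{q=0,\ |p_j|<9/2\text{ for all }j\}$. After a generic small Hamiltonian perturbation supported away from $A\cup\{o\}$, the set $N\cap\overline\Pi$ is finite, since $k+n\le2n$. The manifold $\Pi\setminus(A\cup\{o\})$ is connected and has dimension at least two. So a compactly supported isotopy of it moves all the intersection points other than $o$ out of $\Delta$. Extend this isotopy to $M$ by a cut-off cotangent lift.

Now $N\cap A=\emptyset$ and $N\cap\Delta=\{o\}$. Since $N$ is closed, $N$ coincides with $N_0$ on a neighbourhood of $\Delta$.

**A long box.** We wrap a long box around $\mathbb T$, an idea familiar from explicit packing constructions such as [T]. Choose a smooth $\vartheta\colon\mathbb R\to\mathbb R$ that vanishes near $0$ and satisfies $\vartheta(s+\ell_1)=\vartheta(s)+1$. For a large integer $m$, put
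$$L=\tfrac12m^{n-1}\ell_1,\qquad Q=\{|u_j|<\ell/(2m),\ |v_j|<1\text{ for }2\le j\le n\}.$$
For $|s|<L$, $|t|<3$ and $(u_j,v_j)_j\in Q$, set
$$\begin{aligned}
q_1&=s,& q_j&=u_j+\ell m^{1-j}\vartheta(s),\\
p_1&=t-\vartheta'(s)\sum_{j\ge2}\ell m^{1-j}v_j,& p_j&=v_j .
\end{aligned}\tag{7}$$
For large $m$ we have $|p_1-t|<1$, so this map takes values in $P$. It pulls back $\sum p_j\,dq_j$ to $t\,ds+\sum v_j\,du_j$, so it is symplectic.

It is also injective. If two points have the same image, their $s$-coordinates differ by $d\ell_1$, where $d\in\mathbb Z$ and $|d|<m^{n-1}$. Comparing the $q_j$ gives $\operatorname{dist}(d/m^{j-1},\mathbb Z)<1/m$ for $j=2,\dots,n$. Successively, $m,m^2,\dots,m^{n-1}$ divide $d$. Thus $d=0$, and the two points coincide.

For small $\eta>0$, choose a smooth even function $\zeta\colon[-3,3]\to(0,L]$ with $\zeta=\eta$ for $|t|\le2$ and $\zeta=L$ for $|t|\ge5/2$. Let
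$$\Omega=\{(s,t):|t|<3,\ |s|<\zeta(t)\},$$
and restrict (7) to $\Omega\times Q$.

The part with $|t|\ge2$ maps into $A$, so it misses $N$. For small $\eta$ and large $m$, the part with $|t|\le2$ maps by the identity in coordinates into the neighbourhood of $\Delta$ where $N=N_0$. So the preimage of $N$ is exactly $\{t=0,\ v_2=\dots=v_n=0,\ u_{k+1}=\dots=u_n=0\}$. Moreover,
$$\operatorname{vol}(\Omega\times Q)\ge2L\,(2\ell/m)^{n-1}=2^{n-1}10^{-n}\operatorname{vol}P.$$

**Balls in the box.** Put $\rho=\sqrt{\ell/(2m)}$ and $c=\rho^{-1}\int_0^3\zeta$. For large $m$ we have $c\ge\rho$. The area-preserving map
$$(s,t)\mapsto\Big(\frac{cs}{\zeta(t)},\ \frac1c\int_0^t\zeta\Big)$$
takes $\Omega$ onto $(-c,c)\times(-\rho,\rho)$ and preserves $\{t=0\}$. A diagonal symplectic map takes $Q$ onto $(-\rho,\rho)^{2n-2}$.

We have thus embedded the box $(-c,c)\times(-\rho,\rho)^{2n-1}$ so that the preimage of $N$ is its intersection with $N_0$. The box contains at least $c/(2\rho)$ disjoint open cubes of side $2\rho$ centred on the $q_1$-axis. This axis lies in $N_0$ because $k\ge1$. So the concentric balls of radius $\rho/2$ are relative balls. They fill a fraction of the box, and hence of $M$, bounded below in terms of $n$ alone. ∎

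### 6.2. Proof of part 1

Replace $M$ by a connected, relatively compact open subset that meets $N$ and has volume greater than $v$. Let $v_*$ be the supremum of the total volumes of finite disjoint families of relative balls.

Take such a family, of total volume $v'$. Its complement is connected. The complement meets $N$, because $k\geq1$ and the embeddings extend to slightly larger balls. Lemma 6.1, applied to the complement, gives
$$v_*\ge v'+c_n(\operatorname{vol}M-v').$$
Letting $v'\to v_*$ shows that $v_*=\operatorname{vol}M>v$. ∎

### 6.3. Proof of part 2

We use the following facts from [M, §5.4]; see also [LM]. A vector field is *weighted Euler-like* if it has filtration degree $0$ and its degree-zero approximation is $\mathcal E$. Such a field determines a unique maximal tubular embedding that pulls it back to $\mathcal E$. This construction is functorial for weighted maps relating the fields.

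Take relative balls $\beta_i(\overline B_i)$, of radii $r_i$, with total volume greater than $v$. Choose concentric open balls $B_i\Subset B_i''\Subset B_i'$ such that the $\beta_i$ are defined on the $B_i'$ and have disjoint images.

In each ball, write the coordinates as $(q',p',w)$, where $q'=(q_1,\dots,q_k)$ and $p'=(p_1,\dots,p_k)$. The weights of $q'$, $p'$ and $w$ are $0$, $2$ and $1$ respectively. Let $X_i$ be the Liouville field $p'\partial_{p'}+\frac12w\,\partial_w$ on $\beta_i(B_i')$. Let $X_0=(\varphi_0)_*\mathcal E/2$ for some symplectic tubular embedding $\varphi_0$.

Both $2X_i$ and $2X_0$ are weighted Euler-like, so $X_i-X_0$ has filtration degree $1$. The closed form $\iota_{X_i-X_0}\omega$ therefore has filtration degree $3$. Near $N\cap\beta_i(B_i')$, the homotopy formula for the weighted dilations gives it a primitive $H_i$ of filtration degree $3$.

Let $\chi_i$ have compact support in $\beta_i(B_i')$ and equal $1$ on $\beta_i(B_i'')$. Near $N$, put
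$$X=X_0+\sum_iX_{\chi_iH_i}.$$
The Poisson tensor has degree $-2$ in the coordinates above, so each added term has filtration degree $1$. Thus $2X$ is weighted Euler-like. The field $X$ agrees with $X_i$ on the part of $\beta_i(B_i'')$ where it is defined. Extend it by $X_i$ over all of $\beta_i(B_i'')$.

Let $\varphi_1\colon O_1\to M$ be the tubular embedding determined by $2X$. The form $\varphi_1^*\omega$ is homogeneous of degree $2$, so it equals its approximation $\omega_{[2]}$. Each $\beta_i(B_i'')$ is backward invariant under $X$, and its backward trajectories converge to $N$. By Lemma 2.1, $\varphi_1$ extends to a symplectic tubular embedding $\varphi\colon O\to M$ with image $\varphi_1(O_1)\cup\bigcup_i\beta_i(B_i'')$.

By functoriality, $\varphi^{-1}\circ\beta_i=\nu_{\mathcal W}(\beta_i)$ near $N_0\cap B_i''$. Both maps commute with the weighted contractions, so they agree on all of $B_i''$. Hence, in the graded bundle coordinates induced by $\beta_i$, the set $O$ contains
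$$\{|p'|^2+|w|^2\le r_i^2-|q'|^2\}.$$

Splittings of $\nu$ are given by splittings of an exact sequence of vector bundles [M, §5.1], so they can be patched with a partition of unity. Choose a splitting and a fibre metric that agree with the coordinate ones over the discs $\beta_i(N_0\cap\overline B_i)$.

Define the continuous function $\rho_0\colon N\to[0,\infty)$ to be $\sqrt{r_i^2-|q'|^2}$ on the $i$-th disc and $0$ elsewhere. The set $\{\xi\in\nu:|\xi|\le\rho_0\}$ is compact, lies in $O$, and has volume greater than $v$. Since $O$ is open, it contains $\{|\xi|\le\rho\}$ for some smooth function $\rho>\rho_0$. Divide the fibre metric by $\rho^2$. ∎

### 6.4. Proof of part 3

Let $e_i=\beta_i|_{N_0}$. Choose $A_i\in GL^+(n,\mathbb R)$ such that $de_i(0)A_i$ is an isometry from $\mathbb R^n$ to $(T_{e_i(0)}N,g)$.

For small $\epsilon>0$, the disc embedding $q\mapsto e_i(\epsilon A_iq)$ is isotopic to $e_i$ inside the $i$-th disc. Extend these isotopies to $N$, and then to a Hamiltonian isotopy of $M$ by a cut-off cotangent lift. Move the relative balls by this isotopy and apply §6.3 to the new balls.

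Over the new discs, the coordinate norm of a covector $\xi$ is $\epsilon(1+O(\epsilon))|\xi|_g$, uniformly. So, for a constant $C$ independent of $\epsilon$, the domain $O$ contains the compact set
$$\{|\xi|_g\le(1-C\epsilon)\rho_0/\epsilon\}.$$
Its volume is $1-O(\epsilon)$ times the total volume of the balls, and therefore exceeds $v$ for small $\epsilon$. Enlarge its radius function slightly to a smooth positive function, as in §6.3. ∎
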